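\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Identities of sums of nilpotent Lie algebras]{Polynomial identities of sums of two nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lie algebra which is the sum of two nilpotent subalgebras satisfies a polynomial identity, whatever its dimension and characteristic. Hence it contains no nonabelian free subalgebra, which answers a question of Zusmanovich. The theorem holds for Lie rings, with a monic identity depending only on the two nilpotency classes. The main step is to regard one summand as the graph of a linear map into the other, as in the theory of deformation maps, and then to eliminate this map. Using derived brackets, we also prove that the sum of an abelian subalgebra and an arbitrary PI subalgebra is PI. Applications are given to crossed homomorphisms, Rota-Baxter operators and modified $r$-matrices.
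\end{abstract}

\subjclass[2020]{17B01, 17B30, 17B38, 17B50}
\keywords{sum of subalgebras, nilpotent Lie algebra, polynomial identity, Kegel's problem, deformation map, derived bracket}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about a factorized algebraic structure is to decide what it inherits from its factors. It\^o proved that a product of two abelian groups is metabelian \cite{Ito}, and his argument applies to Lie algebras. Kegel proved that an associative ring which is the sum of two nilpotent subrings is nilpotent \cite{Ke}, and asked in 1963 whether a Lie ring $L=A+B$ with $A$ and $B$ nilpotent is solvable. For finite-dimensional Lie algebras the answer is positive in characteristic $0$, by Goto \cite{Go}, and in odd characteristic, by the work of Panyukov \cite{Pa} and Zusmanovich \cite{Zu1}. It is negative in characteristic $2$, by an example of Petravchuk \cite{Pe}. A counterpart of this failure for groups was obtained recently in \cite{EF}.

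The results that we know of in the literature for arbitrary dimension concern small nilpotency classes. Besides It\^o's theorem, Petravchuk showed that $L$ has derived length at most $10$ if $A$ is abelian, $B$ has class $2$ and the characteristic is not $2$; see \cite[Section 7]{Bu}. Since solvability can fail, the question that makes sense over every field is whether $L$ satisfies any nontrivial identity at all. Zusmanovich posed it in the following equivalent form \cite[Question 4]{Zu2}: must a sum of two nilpotent Lie algebras be without nonabelian free subalgebras? For associative rings, K\c{e}pczyk proved that even a sum of two PI subrings is PI \cite{Kep}. The associative theory rests on the structure of prime rings with generalized identities, for which there is no general Lie analogue.

We answer Zusmanovich's question affirmatively, in Kegel's original setting of Lie rings. For all $a$ and $b$ there are $n$ and integers $c_\sigma$ such that
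\begin{equation}\label{eq:monic}
\ad x_1\cdots\ad x_n=\sum_{1\ne\sigma\in S_n}c_\sigma\,\ad x_{\sigma(1)}\cdots\ad x_{\sigma(n)}
\end{equation}
holds in every Lie ring that is the sum of two nilpotent subrings of classes at most $a$ and $b$ (Theorems \ref{thm:main} and \ref{thm:ring}). Over a field, if one summand is abelian, it is enough that the other satisfies some identity (Theorem \ref{thm:ab}).

Our setup resembles the approach of Jiang, Sheng and Tang \cite{JST}. They describe a subalgebra complementary to a given one as the graph of a deformation map $D$, twist the bracket by $D$, and organize the resulting terms by Voronov's derived brackets \cite{Vo}. We twist the iterated bracket in the same way. The nilpotency of $B$ becomes an equation in $D$, and the nilpotency of $A$ allows us to eliminate $D$ from it. The relation that remains produces a finite grading, to which a theorem of Bahturin and Zaicev \cite{BZ} applies. We also borrow Amitsur's device of passing to a prime quotient of a direct power \cite{Am}, and the counting of words used by Grishkov and Razmyslov \cite{Gr,Ra}.

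Section \ref{sec:pre} recalls deformation maps and proves the facts about identities that we need. Section \ref{sec:nil} treats sums of two nilpotent Lie algebras and gives the applications to operators. Section \ref{sec:ab} treats sums with an abelian summand.

\section{Deformation maps and polynomial identities}\label{sec:pre}

This section fixes the terminology and collects some tools. We work over an arbitrary field $k$, with no restriction on dimensions. Sums of subalgebras need not be direct. We write $[n]=\{1,\dots,n\}$, $\gamma_1(A)=A$ and $\gamma_{i+1}(A)=[A,\gamma_i(A)]$, so that $A$ has class at most $a$ if $\gamma_{a+1}(A)=0$. A Lie algebra {\bf acts nilpotently} on a module if all products of some fixed number of its elements act as zero.

\begin{defi}(\cite{JST})
A {\bf quasi-twilled Lie algebra} is a Lie algebra with a vector space decomposition $\g\oplus\h$ in which $\h$ is a subalgebra. A linear map $D:\g\to\h$ is a {\bf deformation map} (of type I) if its graph $\Gr(D)=\{x+D(x)\mid x\in\g\}$ is a subalgebra.
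\end{defi}

\begin{ex}\label{ex:two}(\cite{Pe,Zu2})
In characteristic $2$, let $\g=\langle e_{-1},e_1\rangle$ and $\h=\langle e_{-2},e_0,e_2\rangle$, with nonzero brackets
$$[e_{-1},e_1]=[e_{-2},e_2]=e_0,\qquad [e_0,e_{\pm1}]=[e_{\pm2},e_{\mp1}]=e_{\pm1}.$$
Then $\h$ has class $2$, and $D(e_{\pm1})=e_{\mp2}$ is a deformation map with abelian graph. The sum $\Gr(D)+\h$ contains the simple algebra $\langle e_{-1},e_0,e_1\rangle$.
\end{ex}

\begin{defi}
A Lie algebra is {\bf PI} if some nonzero Lie polynomial with coefficients in $k$ vanishes identically on it. The coefficients are required to lie in $k$ even when the algebra has a larger ring of scalars.
\end{defi}

The identity can be taken multilinear. Hence the PI property passes to subalgebras, quotients, direct powers and tensor products with commutative $k$-algebras. Substituting one identity into another shows that it passes to extensions. If $L$ is not PI, then the coordinate functions generate a free Lie algebra of countable rank in the direct power $L^{L^{\mathbb N}}$.

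\begin{lem}\label{lem:prime}
Let $S$ be a commutative $k$-algebra, and let $L$ be a Lie $S$-algebra containing a free Lie $k$-algebra $F$ of countable rank. Let $C$ be an $S$-ideal with $C\cap F=0$. Then $L/C$ has a quotient $S$-algebra $\bar L\supseteq F$ such that:
\begin{itemize}
\item[(i)] nonzero $S$-ideals of $\bar L$ are not PI, and no two of them commute;
\item[(ii)] $S/\mathrm{Ann}(\bar L)$ is a domain, over which $\bar L$ is torsion-free.
\end{itemize}
\end{lem}
\begin{proof}
Factor out an $S$-ideal that contains $C$ and is maximal subject to meeting $F$ trivially. Every nonzero $S$-ideal of the quotient meets $F$ in a nonzero ideal of $F$, which is infinite-dimensional. Subalgebras of $F$ are free by the Shirshov--Witt theorem. Thus such an ideal is not PI, and linearly independent elements of $F$ never commute. This gives (i). For $s\in S$, the ideals $s\bar L$ and $\ker s$ commute, so one of them is zero. This gives (ii).
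\end{proof}

All words below have pairwise distinct letters. For a word $w=\ell_1\cdots\ell_m$, put $[w]=[\cdots[\ell_1,\ell_2],\dots,\ell_m]$.

\begin{lem}\label{lem:rewrite}
Let $H$ be a subalgebra of $L$ satisfying a multilinear identity of degree $d$, and let $w_1\cdots w_d$ be a word with all $w_j$ nonempty. Consider the words $w_1\cdots w_{j-1}w'$, where $1\le j\le d$ and $w'$ is a rearrangement of $w_j\cdots w_d$ with a different first letter. Some fixed linear combination of these words equals $w_1\cdots w_d$ in $U(L)$, for every substitution of elements of $L$ under which all $[w_j]$ lie in $H$.
\end{lem}
\begin{proof}
Expanding the identity in $U(H)$ and renaming the variables gives
$$y_1\cdots y_d=\sum_{\sigma\ne1}c_\sigma y_{\sigma(1)}\cdots y_{\sigma(d)},\qquad y_j\in H.$$
Put $y_j=[w_j]$. The only word in the expansion of $[w_j]$ that has the same first letter as $w_j$ is $w_j$ itself. So $w_1\cdots w_d$ occurs exactly once, and all other words have the stated form.
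\end{proof}

A word in a totally ordered alphabet is {\bf $d$-reducible} if it has a segment $w_1\cdots w_d$, with all $w_j$ nonempty, in which the first letter of each $w_j$ is the largest letter of $w_j\cdots w_d$. Let $\nu_d(n)$ be the number of orderings of $n$ letters that are not $d$-reducible.

\begin{lem}\label{lem:count}
The series $W_d(t)=\sum_{n\ge0}\nu_d(n)t^n/n!$ is an entire function.
\end{lem}
\begin{proof}
We have $W_1=1$. For $d\ge2$, take a word that is not $d$-reducible and cut it before each letter that exceeds all earlier letters. The word is determined by the set of its pieces. Each piece has the form $\ell w'$ with $\ell$ larger than all letters of $w'$, so $w'$ is not $(d-1)$-reducible. Thus $W_d(t)\le\exp(tW_{d-1}(t))$ coefficientwise.
\end{proof}

The next theorem is due to Bahturin and Zaicev. We include the proof because the characteristic will often divide the order of the group.

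\begin{thm}\label{thm:BZ}{\rm(\cite{BZ})}
Let $L=\bigoplus_{\gamma\in\Gamma}L_\gamma$ be graded by a finite abelian group. If $L_0$ is PI, then so is $L$.
\end{thm}
\begin{proof}
Let $L_0$ satisfy a multilinear identity of degree $d$, and put $e=d|\Gamma|+1$. Assign degrees in $\Gamma$ to letters $x_1<\dots<x_n$. In an $e$-reducible word, $d+1$ of the $e$ blocks are preceded by prefixes of equal degree. Merging blocks, we find a $d$-reducible segment whose blocks have degree $0$. By Lemma \ref{lem:rewrite}, on elements of the assigned degrees the word equals a combination of lexicographically smaller words.

Hence the multilinear associative polynomials vanishing in $U(L)$ on elements of these degrees form a subspace of codimension at most $\nu_e(n)$. For large $n$ we have $|\Gamma|^n\nu_e(n)<n!$ by Lemma \ref{lem:count}. So some $g\neq0$ vanishes for all assignments, and $g(\ad x_1,\dots,\ad x_n)x_0$ is a nontrivial identity of $L$.
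\end{proof}

\section{Identities of sums of two nilpotent Lie algebras}\label{sec:nil}

Throughout this section we fix $a,b\ge1$. The notation $L=A+B$ means that $A$ and $B$ are subalgebras of classes at most $a$ and $b$. We argue by induction on $b$, and assume in the first three subsections that
\begin{equation}\label{eq:ind}
\text{every sum of subalgebras of classes at most $a$ and $b-1$ is PI.}
\end{equation}
This is trivially true for $b=1$.

\subsection{Subalgebras containing one summand}

Here we draw two consequences of \eqref{eq:ind} and set up a second induction, along the lower central series of $A$. Note that a subalgebra $P\supseteq A$ of $L=A+B$ satisfies $P=A+(B\cap P)$.

\begin{lem}\label{lem:core}
Let $L=A+B$ and let $P\supseteq A$ be a subalgebra.
\begin{itemize}
\item[(i)] If $C$ is the largest ideal of $L$ contained in $P$, then $P/C$ is PI.
\item[(ii)] If $P$ is PI and $A$ acts nilpotently on $L/P$, then $L$ is PI.
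\end{itemize}
\end{lem}
\begin{proof}
We have $U(L)=U(A)U(B)$, and $W=\gamma_b(B)$ is central in $B$.

(i) The ideal generated by $W\cap P$ is $U(A)(W\cap P)\subseteq P$, so it lies in $C$. Hence the image of $B\cap P$ in $P/C$ has class at most $b-1$, and \eqref{eq:ind} applies.

(ii) Suppose that $(\ad A)^mL\subseteq P$. We use induction on $m$, the case $m=0$ being clear. Write $U^+$ for augmentation ideals. Since $U^+(L)=U^+(A)+U(A)U^+(B)$, the ideal $N=U^+(L)W$ equals $U^+(A)W$ and lies in $[A,L]$. The subalgebra $P+N$ therefore satisfies $(\ad A)^{m-1}(P+N)\subseteq P$, and so it is PI. Thus $N$ is PI. Moreover, $(N+W)/N$ is central in $L/N$, and $L/(N+W)$ is PI by \eqref{eq:ind}.
\end{proof}

\begin{defi}
A {\bf counterexample of level $i$} is a Lie algebra $L=A+B$ that is not PI, together with a PI subalgebra $P\supseteq A$ such that $\gamma_i(A)$ acts nilpotently on $L/P$.
\end{defi}

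If $L=A+B$ is not PI, then $P=A$ gives a counterexample of level $a+1$. By Lemma \ref{lem:core}(ii), there is none of level $1$. We will show that the level can always be lowered.

We use the standard filtration attached to a subalgebra $P$:
$$P_{-1}=L,\qquad P_0=P,\qquad P_{j+1}=\{x\in P_j\mid [x,L]\subseteq P_j\}\quad(j\ge0).$$
Each $P_j$ is a $P$-submodule, and $x\mapsto\ad x$ induces embeddings of $P$-modules
\begin{equation}\label{eq:emb}
P_j/P_{j+1}\hookrightarrow\Hom(L/P,\,P_{j-1}/P_j),\qquad j\ge0.
\end{equation}
In particular, a subalgebra of $P$ that acts nilpotently on $L/P$ acts nilpotently on every $L/P_j$.

\subsection{Elimination of the graph map}

Let $(L,P)$ be a counterexample of level $i+1$, where $1\le i\le a$. We derive a relation for the action of $Z=\gamma_i(A)$ in which $B$ no longer appears. Let $p:L\to L/P$ be the projection, and put
\begin{align*}
\Omega_r(x_1\otimes\cdots\otimes x_r)&=\ad x_1\cdots\ad x_{r-1}(x_r)\in L,\\
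\Phi_r(x_1\otimes\cdots\otimes x_r)&=p\circ\ad x_1\cdots\ad x_r\in\Hom(L,L/P).
\end{align*}
Thus $\Omega_r$ is $L$-equivariant and $\Phi_0(1)=p$.

For $z\in A$ and $T\subseteq[r]$, let $z^T\in A^{\oplus r}$ have entry $z$ at the positions in $T$ and $0$ elsewhere. It acts on $L^{\otimes r}$ as the sum of the operators $\ad z$ in the slots belonging to $T$. Put $U_r=U(Z^{\oplus r})$ and $Z_t=\gamma_{i+t}(A)$. Let $J_s$ be the ideal of $U_r$ spanned by the products $g_1\cdots g_l$ with $g_j\in Z_{t_j}^{\oplus r}$, $t_j\geq 0$ and $\sum t_j\ge s$. Write $J=J_1$. Since $[A,Z_t]=Z_{t+1}$, we have
\begin{equation}\label{eq:J}
J_0=U_r,\qquad J_sJ_t\subseteq J_{s+t},\qquad [U_r,J_s]\subseteq J_{s+1},\qquad [A^{\oplus r},J_s]\subseteq J_{s+1}.
\end{equation}
In particular $U_r/J$ is commutative. For $\emptyset\ne T\subseteq[r]$, let $\fp_T$ be the ideal generated by $J$ and all $z^T$ with $z\in Z$. A finite product of ideals $\fp_T$ is called a {\bf standard ideal}. The empty product is $U_r$.

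\begin{lem}\label{lem:J}
Let $\fa$ be a right ideal and let $\fb,\fc,\fq$ be two-sided ideals of $U_r$.
\begin{itemize}
\item[(i)] For large $s$, both $p\circ\Omega_r$ and $\Phi_r$ vanish on $J_sL^{\otimes r}$.
\item[(ii)] If $\fq\subseteq\fa+J$, then $\fq^s\subseteq\fa+J_s$ for all $s$.
\item[(iii)] If $\fb\fc\subseteq\fq+J$, then $\fb^s\fc^s\subseteq\fq+J_s$ for all $s$.
\end{itemize}
\end{lem}
\begin{proof}
Both maps in (i) factor through $(L/P_r)^{\otimes r}$, on which the ideal $Z_1^{\oplus r}$ acts nilpotently. Since $Z_a=0$, we have $J_{aN}\subseteq J^N$, and (i) follows. The other statements follow from \eqref{eq:J} by induction on $s$:
\begin{align*}
\fq^{s+1}&\subseteq\fa+J_s\fq\subseteq\fa+\fq J_s+J_{s+1}\subseteq\fa+J_{s+1},\\
\fb^{s+1}\fc^{s+1}&\subseteq\fq+\fb J_s\fc\subseteq\fq+\fb\fc J_s+J_{s+1}\subseteq\fq+J_{s+1}.\qedhere
\end{align*}
\end{proof}

\begin{pro}\label{pro:elim}
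Let $n=b+1$. There are nonempty subsets $T_1,\dots,T_m$ of $[n]$, repetitions allowed, with the following property. For all $z_1,\dots,z_m\in Z$ there is $u\in U_n$ such that
$$u\equiv z_1^{T_1}\cdots z_m^{T_m}\pmod J,\qquad \Omega_n\circ u=0.$$
\end{pro}
\begin{proof}
Choose a linear map $D:L\to A$ such that $x+D(x)\in B$ for all $x$. When $A\cap B=0$, its restriction to a complement of $A$ is the deformation map with graph $B$. Let $D_T$ act on $L^{\otimes n}$ as $D$ in each slot of $T$ and as the identity in the others. Since $\gamma_n(B)=0$,
\begin{equation}\label{eq:twist}
0=\Omega_n\circ(1+D)^{\otimes n}=\Omega_n+\sum_{\emptyset\ne T\subseteq[n]}\Omega_nD_T.
\end{equation}

The nilpotent Lie algebra $\mathfrak m=A^{\oplus(n+1)}$ acts on $\Hom(L^{\otimes n},L)$, with one copy of $A$ for the output and one for each input. Let $\partial_T:A\to\mathfrak m$ be the diagonal embedding into the output and the inputs outside $T$, so that
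$$\partial_T(z)\varphi=\ad z\circ\varphi-\varphi\circ z^{[n]\setminus T}.$$
By the equivariance of $\Omega_n$,
$$\partial_T(z_1)\cdots\partial_T(z_N)(\Omega_nD_T)=\Omega_n\,z_1^T\cdots z_N^T\,D_T.$$
This vanishes for $N\ge na$, because $D$ takes values in $A$. So $\partial_T(A)$ acts nilpotently on $M_T=U(\partial_T(A))(\Omega_nD_T)$. It also acts nilpotently, by commutators, on the span $U_{\le s}(\mathfrak m)$ of the products of at most $s$ elements of $\mathfrak m$. Hence it acts nilpotently on $U_{\le s}(\mathfrak m)M_T$, which is a quotient of the tensor product of these two modules.

Now build the list $T_1,\dots,T_m$ from right to left, taking the nonempty subsets $T$ in turn. If $s$ terms have been chosen, put $N$ copies of $T$ in front of them, where $\partial_T(A)^N$ annihilates $U_{\le s}(\mathfrak m)M_T$. For the finished list, $\partial_{T_1}(z_1)\cdots\partial_{T_m}(z_m)$ annihilates every $\Omega_nD_T$ with $T\neq\emptyset$. By \eqref{eq:twist}, it annihilates $\Omega_n$. Finally, for $z\in Z$ and $v\in U_n$ we have
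$$\partial_T(z)(\Omega_nv)=\Omega_n\big(z^Tv+[z^{[n]\setminus T},v]\big),$$
and the commutator lies in $J$. Applying this formula $m$ times gives $u$.
\end{proof}

\begin{pro}\label{pro:op}
There is a standard ideal $\fq$ of $U_{2b+1}$ such that $\Phi_{2b+1}(\fq L^{\otimes(2b+1)})=0$.
\end{pro}
\begin{proof}
Let $r=2b+2$ and $\fa=\{u\in U_r\mid p\circ\Omega_r\circ u=0\}$. This is a right ideal, so $\fa+J$ is a two-sided ideal. We apply Proposition \ref{pro:elim} to the factor $\Omega_{b+1}$ in each of the decompositions
$$\Omega_r=\Omega_{b+2}\circ(1^{\otimes(b+1)}\otimes\Omega_{b+1})=\Omega_{b+1}\circ(1^{\otimes b}\otimes\Omega_{b+2}).$$
In the second one, the action on the last argument of $\Omega_{b+1}$ is the diagonal action on the slots $b+1,\dots,r$. We obtain
$$\prod_j\fp_{T'_j}\subseteq\fa+J,\qquad\prod_l\fp_{T''_l}\subseteq\fa+J,$$
where each $T'_j$ lies in $\{b+2,\dots,r\}$, and each $T''_l$ either lies in $[b]$ or contains $\{b+1,\dots,r\}$.

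For each pair $(j,l)$ there is a nonempty $T_{jl}\subseteq[r-1]$ with $\fp_{T_{jl}}\subseteq\fp_{T'_j}+\fp_{T''_l}$. Indeed, if one of $T'_j,T''_l$ omits $r$, take that set. Otherwise $T'_j\subset T''_l$, and we take $T''_l\setminus T'_j$, which contains $b+1$.

In the expansion of $\prod_{j,l}(\fp_{T'_j}+\fp_{T''_l})$, a term in which the factor $\fp_{T'_j}$ is never chosen for some $j$ contains $\fp_{T''_l}$ for every $l$. Therefore $\prod_{j,l}\fp_{T_{jl}}\subseteq\fa+J$. By Lemma \ref{lem:J}(i) and (ii), a power of this product lies in $\fa$. Since $\Phi_{r-1}(t)(y)=p\,\Omega_r(t\otimes y)$, the corresponding standard ideal of $U_{r-1}$ has the required property.
\end{proof}

\subsection{Weights and gradings}

We now turn the last relation into a finite set of weights, and then use a grading to remove the nonzero weights. A module over a Lie algebra is {\bf triangular} if it has a finite filtration by submodules on whose factors the Lie algebra acts by scalars. The factors may be infinite-dimensional.

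\begin{pro}\label{pro:weights}
Suppose that there is a counterexample of level $i+1$, where $1\le i\le a$. Then there are a field $K\supseteq k$, a Lie $K$-algebra $L'=A'+B'$ that is not PI, and a PI subalgebra $P'\supseteq A'$, such that $L'/P'$ is a triangular $\gamma_i(A')$-module over $K$. Here $A',B',P'$ are $K$-subalgebras.
\end{pro}
\begin{proof}
The hypotheses on $A$, $B$ and $P$ pass to direct powers and quotients. By Lemma \ref{lem:prime} with $S=k$, we may assume that $L$ contains a free Lie algebra $F$ of countable rank, that its nonzero ideals are not PI, and that no two of them commute. In particular, any two nonzero ideals have nonzero intersection.

\emph{Step 1: a commutative ring of operators.} Call $X\subseteq L^{\otimes r}$ \emph{negligible} if there is a nonzero ideal of $L$ on which all the maps in $\Phi_r(X)$ vanish. By Proposition \ref{pro:op}, there is a least $r$ for which $\fq L^{\otimes r}$ is negligible for some standard ideal $\fq$. Since $P$ is PI, it contains no nonzero ideal, and so $r\ge1$.

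Let $\fb$ be the product of the factors $\fp_T$ of $\fq$ with $r\in T$, and let $\fc$ be the product of the others. By Lemma \ref{lem:J}(i) and (iii), $\fb^s\fc^sL^{\otimes r}$ is negligible for large $s$. Write $\fb^s=\fp_{T_1}\cdots\fp_{T_m}$, and let $\fc_0\subseteq\fc^s$ be the standard ideal of $U_{r-1}$ defined by the same list of subsets as $\fc^s$.

By the minimality of $r$, the space $\fc_0L^{\otimes(r-1)}$ is not negligible. By Lemma \ref{lem:J}(i), there is $j\ge0$ such that
$$Y=J^j\fc_0L^{\otimes(r-1)}$$
is not negligible while $JY$ is. Here $J$ is taken in $U_{r-1}$; for $r=1$ we have $J=0$ and $Y=k$. Choose a nonzero ideal $I$ on which both $\Phi_{r-1}(JY)$ and $\Phi_r(\fb^s\fc^sL^{\otimes r})$ vanish. Put
$$S=U_{r-1}/J,\qquad\bar Y=Y/JY.$$
Then $S$ is commutative, $\bar Y$ is an $S$-module, and $\Phi_{r-1}$ induces a $k$-linear map $\Psi:\bar Y\to\Hom(I,L/P)$. By \eqref{eq:J}, the diagonal action of $A$ preserves $Y$ and $JY$, and the induced action on $\bar Y$ commutes with $S$.

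\emph{Step 2: a subalgebra of $S\otimes L$.} The formula
$$\big(\psi\cdot(s\otimes x)\big)(y)=\psi(sy)\circ\ad x$$
defines a right action of $S\otimes L$ on $\Hom(\bar Y,\Hom(I,L/P))$. Hence
$$H=\{\xi\in S\otimes L\mid\Psi\cdot\xi=0\}$$
is a subalgebra, and it is clearly an $S$-submodule. For $z\in Z$, let $\lambda_l(z)\in S$ be the class of $z^{T_l\setminus\{r\}}$. Then $z^{T_l}$ acts on $\bar Y\otimes L$ as $\lambda_l(z)+\ad z$. By the choice of $I$,
\begin{equation}\label{eq:wt}
\big(\ad z_1+\lambda_1(z_1)\big)\cdots\big(\ad z_m+\lambda_m(z_m)\big)(S\otimes L)\subseteq H,\qquad z_l\in Z.
\end{equation}

We claim that $[A,H]\subseteq H$. Let $c\in A$ act on $L/P$ by $\bar c$. For $y\in\bar Y$ and $x\in L$, the equality $\bar c\circ p=p\circ\ad c$ gives
$$\bar c\circ\Psi(y)\circ\ad x=\Psi(cy)\circ\ad x+\Psi(y)\circ\ad[c,x]+\Psi(y)\circ\ad x\circ\ad c.$$
Since $c$ commutes with $S$ on $\bar Y$, it follows that for every $\xi\in S\otimes L$,
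$$(\Psi\cdot[c,\xi])(y)=\bar c\circ(\Psi\cdot\xi)(y)-(\Psi\cdot\xi)(cy)-(\Psi\cdot\xi)(y)\circ\ad c.$$
This proves the claim. Thus $Q=H+S\otimes A$ is a subalgebra, $H$ is an ideal of $Q$, and $Q/H$ has class at most $a$.

\emph{Step 3: passage to a field.} Let $C$ be the largest ideal of $S\otimes L$ contained in $Q$. It is an $S$-submodule. By Lemma \ref{lem:core}(i), applied to the $k$-algebra $S\otimes L=S\otimes A+S\otimes B$, the quotient $Q/C$ is PI.

Let $N=C\cap(1\otimes L)$, regarded as an ideal of $L$. Then $\gamma_{a+1}(N)\subseteq H$, so all the maps in $\Psi(\bar Y)$ vanish on the ideal $[\gamma_{a+1}(N),I]$. As $Y$ is not negligible, this ideal is zero. Hence $\gamma_{a+1}(N)=0$. So $N$ is PI, and therefore $N=0$. In particular $C\cap F=0$.

Apply Lemma \ref{lem:prime} to $S\otimes L$ and $C$, obtaining a quotient $\bar L$. Let $K$ be the fraction field of $S/\mathrm{Ann}(\bar L)$, and put $L'=K\otimes_S\bar L$. Since $L'$ contains $F$, it is not PI. Let $A',B',P'$ be the $K$-spans of the images of $A,B,Q$. Then $P'$ is PI, being a quotient of $K\otimes_k(Q/C)$.

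Put $M_{m+1}=L'/P'$, and let $M_l$ be the span of the subspaces $(z+\lambda_l(z))M_{l+1}$ for $z\in Z$. These form a chain of submodules, on whose factors $Z$ acts by scalars from $K$. By \eqref{eq:wt}, $M_1=0$. The image of $Z$ spans $\gamma_i(A')$ over $K$, so $L'/P'$ is triangular.
\end{proof}

\begin{pro}\label{pro:descent}
If there is a counterexample of level $i+1$, where $1\le i\le a$, then there is one of level $i$.
\end{pro}
\begin{proof}
Take the data of Proposition \ref{pro:weights}, drop the primes, and put $Z=\gamma_i(A)$.

On a triangular $Z$-module $M$, every element of $Z$ satisfies a polynomial that splits over $K$. Its generalized eigenspaces are submodules, because $Z$ is nilpotent. Hence $M$ is a finite direct sum of generalized weight spaces $M^\chi$, with $\chi\in\Hom_K(Z,K)$, and $Z$ acts nilpotently on $M^0$. Equivariant linear maps preserve weights, and equivariant bilinear maps add them.

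Let $\Lambda$ be the abelian group generated by the finitely many weights of $L/P$. By \eqref{eq:emb}, taken over $K$, every $L/P_j$ is triangular with weights in $\Lambda$. Choose a finite quotient $\Gamma$ of $\Lambda$ in which the nonzero weights of $L/P$ remain nonzero. Then each $L/P_j$ is $\Gamma$-graded, compatibly with the projections and with the brackets $L/P_{j+1}\times L/P_{j+1}\to L/P_j$. The image of $A$ has degree $0$, and $Z$ acts nilpotently on the component $(L/P)_0$.

Let $\tilde L$ be the quotient of $L^{\mathbb N}$ by the ideal of those sequences that, for each $j$, eventually lie in $P_j$. For $\gamma\in\Gamma$, let $\tilde L_\gamma$ consist of the classes of the sequences that, for each $j$, eventually have degree $\gamma$ modulo $P_j$. These subspaces are independent, and $[\tilde L_\gamma,\tilde L_\delta]\subseteq\tilde L_{\gamma+\delta}$. They span $\tilde L$, as we see by decomposing the $n$-th term of a sequence modulo $P_n$. So $\tilde L$ is $\Gamma$-graded.

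The diagonal map $L\to\tilde L$ has its kernel inside $P$, so $\tilde L$ is not PI. By Theorem \ref{thm:BZ}, $\tilde L_0$ is not PI. Let $\tilde A,\tilde B,\tilde P$ be the images of $A^{\mathbb N},B^{\mathbb N},P^{\mathbb N}$. Since $\tilde A\subseteq\tilde L_0$, we have
$$\tilde L_0=\tilde A+(\tilde B\cap\tilde L_0).$$
The subalgebra $\tilde P\cap\tilde L_0$ is PI and contains $\tilde A$. The $\tilde A$-module $\tilde L_0/(\tilde P\cap\tilde L_0)$ embeds in the quotient of $((L/P)_0)^{\mathbb N}$ by the finitely supported sequences. Hence $\gamma_i(\tilde A)$ acts nilpotently on it, and we have a counterexample of level $i$.
\end{proof}

\subsection{The main theorem and its applications}

Both inductions can now be completed.

\begin{thm}\label{thm:main}
A Lie algebra over any field that is the sum of two nilpotent subalgebras is PI. In particular, it contains no nonabelian free subalgebra.
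\end{thm}
\begin{proof}
By induction on $b$, we may assume \eqref{eq:ind}. If $L=A+B$ is not PI, there is a counterexample of level $a+1$. Proposition \ref{pro:descent}, applied $a$ times, gives one of level $1$. This contradicts Lemma \ref{lem:core}(ii).
\end{proof}

\begin{thm}\label{thm:ring}
For all $a,b$ there is an identity of the form \eqref{eq:monic}, with integer coefficients, that holds in every Lie ring which is the sum of two nilpotent subrings of classes at most $a$ and $b$.
\end{thm}
\begin{proof}
Let $\Sigma$ be the set of multihomogeneous polynomials in $\mathbb Z\langle x_1,x_2,\dots\rangle$ whose coefficients have greatest common divisor $1$. It is closed under products, since free associative algebras over fields are domains. We claim that for some $g\in\Sigma$, the operator $g(\ad x_1,\ad x_2,\dots)$ vanishes identically in all the Lie rings in question.

Suppose not. Choose a Lie ring and a substitution violating each $g$, and take the direct product. This gives a Lie ring $L=A+B$ and elements $y_1,y_2,\ldots$ with $g(\ad y_1,\ad y_2,\dots)\ne0$ for all $g\in\Sigma$. In the unital ring generated by $\ad L$, take an ideal maximal among those avoiding this multiplicative set. The quotient $R$ is a prime ring, so it is an $\mathbb F_p$-algebra or embeds in $\mathbb Q\otimes R$. Over the corresponding prime field, the image of $L$ spans a Lie algebra that is a sum of two nilpotent subalgebras. By Theorem \ref{thm:main}, it satisfies a nonzero multilinear identity over that field. Expand this identity as an associative polynomial and, after rescaling, lift it to $g\in\Sigma$. Then $g(\ad y_1,\ad y_2,\dots)$ vanishes in $R$, a contradiction.

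The complete linearization of the polynomial given by the claim again has coprime coefficients. A suitable integer combination of its images under permutations of the variables has coefficient $1$ at $x_1\cdots x_n$.
\end{proof}

\begin{rmk}
By Example \ref{ex:two}, the identity cannot in general be a solvability identity. Nor can nilpotency be weakened to local nilpotency, since a sum of two locally nilpotent associative rings can contain a noncommutative free subring \cite{Fu}. Our proof gives no explicit bound for the degree of the identity.
\end{rmk}

We record the consequences for three of the kinds of operators unified in \cite{JST}.

\begin{cor}
A Lie algebra $\g$ is PI in each of the following cases.
\begin{itemize}
\item[(i)] A nilpotent Lie algebra $\mathfrak n$ acts on $\g$ by derivations, and there is a surjective crossed homomorphism $D:\mathfrak n\to\g$ of weight $1$.
\item[(ii)] There is a Rota-Baxter operator $R$ of weight $1$ on $\g$ for which the bracket $[Rx,y]+[x,Ry]+[x,y]$ is nilpotent.
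\item[(iii)] The characteristic is not $2$, and there is a linear map $D:\g\to\g$ for which $[x,y]_D=[Dx,y]+[x,Dy]$ is nilpotent and $[Dx,Dy]-D[x,y]_D=-\lambda[x,y]$ with $\lambda\ne0$.
\end{itemize}
\end{cor}
\begin{proof}
In case (i), $\mathfrak n\ltimes\g=\mathfrak n+\Gr(D)$ and $\Gr(D)\cong\mathfrak n$. In case (ii), $R$ and $R+1$ are homomorphisms from the nilpotent bracket to $\g$, and their images add up to $\g$. In case (iii), the same holds for $D\pm\sqrt\lambda$ after extending the field. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Identities of sums with an abelian summand}\label{sec:ab}

In this section $L=A+H$, where $A$ is an abelian subalgebra and $H$ is a subalgebra satisfying a multilinear identity of degree $d$. Replacing $A$ by a complement of $A\cap H$ in $A$, we may assume that $L=A\oplus H$.

\subsection{Derived brackets and rooted trees}

We first express Lie polynomials, modulo $H$, in terms of trees. Let $\pi:L\to A$ be the projection along $H$. The {\bf derived brackets} \cite{Vo} of $x\in L$ are the symmetric maps
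$$x\{u_1,\dots,u_m\}=\pi\big([\cdots[x,u_1],\dots,u_m]\big),\qquad u_j\in A,\ m\ge0.$$
Since $A$ is abelian and $H$ is a subalgebra, $\pi[x,y]=\pi[x,\pi y]-\pi[y,\pi x]$. The Leibniz rule then gives
\begin{equation}\label{eq:der}
[x,y]\{u_1,\dots,u_m\}=\sum_{I\sqcup I'=[m]}\big(x\{u_I,y\{u_{I'}\}\}-y\{u_{I'},x\{u_I\}\}\big).
\end{equation}

A rooted tree with vertex set $[n]$ defines a multilinear map $L^n\to A$ as follows. The value at a vertex $v$ is $x_v\{u_1,\dots,u_m\}$, where the $u_j$ are the values at the children of $v$, and the value of the tree is the value at its root. Let $V_n$ be the span of these maps. By repeated use of \eqref{eq:der}, $\pi\circ g\in V_n$ for every multilinear Lie polynomial $g$ of degree $n$.

Consider a path $v_1,\dots,v_{m+1}$ directed away from the root. For $j\le m$, its {\bf letter} $\ell_j$ consists of $v_j$ and the subtrees at the children of $v_j$ other than $v_{j+1}$. We call these the side subtrees. If their values are $u_1,\dots,u_s$, then $\ell_j$ acts on $A$ by
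$$u\longmapsto x_{v_j}\{u_1,\dots,u_s,u\}=\pi[y-\pi y,u],\qquad y=[\cdots[x_{v_j},u_1],\dots,u_s].$$
This is the action of the element $y-\pi y$ of $H$ on the module $L/H\cong A$. The value at $v_1$ is obtained by applying $\ell_1\cdots\ell_m$ to the value at $v_{m+1}$. Rearranging the letters gives another tree on $[n]$. Therefore Lemma \ref{lem:rewrite}, applied along any such path, yields a linear relation among trees in $V_n$.

\subsection{Counting the trees}

These relations leave very few independent trees. We use the familiar decomposition of a tree into heavy paths. At each vertex with children, choose a child with a largest subtree, and call the edges to the other children {\bf light}.

\begin{lem}\label{lem:light}
The space $V_n$ is spanned by trees in which every path from the root has fewer than $d$ light edges.
\end{lem}
\begin{proof}
For a tree $\tau$, put $e(\tau)=\sum_vn^{|\tau_v|}$, where $|\tau_v|$ is the number of vertices of the subtree at $v$. There are finitely many trees, so it suffices to express a tree having a path with $d$ light edges as a combination of trees with larger $e$.

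Shorten the path so that it has exactly $d$ light edges, including its first and last edges. Cut its word as $w_1\cdots w_d$, starting a new block at each vertex that the path leaves by a light edge. By Lemma \ref{lem:rewrite}, $\tau$ is a combination of trees $\tau'$ obtained by rearranging some $w_j\cdots w_d$ so that its first letter $\ell$ is no longer first.

Let $v$ be the path vertex of $\ell$, and let $q$ be the number of vertices in $\ell$. The rearrangement replaces $\tau_v$ by a tree of the same size and changes nothing else. Since the path leaves $v$ by a light edge, all proper subtrees of $\tau_v$ have fewer than $q$ vertices. They contribute less than $n^q$ to $e(\tau)$. The replacement has a proper subtree containing the whole of $\ell$, which alone contributes at least $n^q$. Hence $e(\tau')>e(\tau)$.
\end{proof}

\begin{thm}\label{thm:ab}
A Lie algebra over any field that is the sum of an abelian subalgebra and a PI subalgebra is PI.
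\end{thm}
\begin{proof}
Let $\mathcal T_0=\emptyset$. Let $\mathcal T_s$ consist of the labelled rooted trees having a path from the root to a leaf whose side subtrees all lie in $\mathcal T_{s-1}$. By Lemma \ref{lem:light}, $V_n$ is spanned by trees in $\mathcal T_d$.

Define $\mathcal N_s\subseteq\mathcal T_s$ by the same recursion, with the added requirement that the word of the path is not $d$-reducible. Here the letters are ordered by the labels of their path vertices. Every tree in $\mathcal T_s$ is a combination of trees in $\mathcal N_s$. Indeed, we first rewrite the side subtrees, by induction on $s$. We then use Lemma \ref{lem:rewrite} to lower the word of the path lexicographically until it is no longer $d$-reducible.

The exponential generating functions $N_s(t)$ of the sets $\mathcal N_s$ satisfy $N_0=0$ and
$$N_s(t)\le t\,W_d\big(t\exp N_{s-1}(t)\big)$$
coefficientwise. They are entire by Lemma \ref{lem:count}. Hence $\dim V_n<(n-1)!$ for some $n$ depending only on $d$.

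The multilinear Lie polynomials of degree $n$ form a space of dimension $(n-1)!$. So some nonzero $g$ among them satisfies $\pi\circ g=0$, that is, all values of $g$ lie in $H$. Substituting $d$ copies of $g$, in disjoint sets of variables, into the identity of $H$ gives a nontrivial identity of $L$.
\end{proof}

\begin{cor}
If a quasi-twilled Lie algebra $\g\oplus\h$ has a deformation map with abelian graph, then it is PI if and only if $\h$ is PI.
\end{cor}

\begin{rmk}
Our results do not decide whether the sum of two arbitrary PI Lie algebras is PI, nor whether Kegel's solvability question has a positive answer in infinite dimension and odd characteristic.
\end{rmk}

\end{document}
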